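\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\wt}{\widetilde}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Periodic Pseudo-Triangulations and Contact Systems Using Gain Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which doubly periodic plane graphs can be drawn periodically with straight edges and a reflex angle at every vertex, and which are contact graphs of periodic systems of segments. The two classes coincide. In particular we characterise the graphs of the periodic pointed pseudo-triangulations of Borcea and Streinu. In contrast with the finite and singly periodic cases, the natural edge counts do not suffice, and we show that there is exactly one further type of obstruction. We work with the quotient gain graph on the torus, and use gain-preserving Henneberg operations to complete it to a graph that can be straightened.
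\end{abstract}

\section{Introduction}

Given a graph drawn in the plane without crossings, when can its edges be straightened so that every vertex is \emph{pointed}, that is, has an angle larger than $\pi$? And when can its vertices be replaced by line segments that touch exactly as the edges prescribe? Maximal pointed drawings, known as pointed pseudo-triangulations, are a basic tool in rigidity theory and in the unfolding of linkages \cite{Streinu}. For finite graphs both questions are answered by Laman's count.

\begin{thm}[Streinu \cite{Streinu}, Haas et al.\ \cite{Haas}, Thomassen (see \cite{FOM})]\label{thm:finite}
For a finite plane graph $G$ the following are equivalent:
\begin{enumerate}[(1)]
\item $G$ has a pointed straight-line drawing,
\item $G$ is the contact graph of a system of segments,
\item every subgraph $(V',E')$ with an edge has $|E'|\le 2|V'|-3$.
\end{enumerate}
\end{thm}

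Borcea and Streinu \cite{BS} introduced pointed pseudo-triangulations that are periodic in two directions, and proved that they are expansive mechanisms. This makes them a systematic source of auxetic structures \cite{BSaux}. To our knowledge it has remained open which graphs they have, and likewise which graphs arise from doubly periodic systems of segments. We answer both questions here.

A doubly periodic plane graph is the lift of a finite graph on the torus. The edges of this finite graph carry \emph{gains} in $\Z^2$, and the \emph{rank} of a connected subgraph is the rank of the group generated by the net gains of its cycles. A \emph{tripod} is a subgraph $(V',E')$ with $|E'|=2|V'|$ and a vertex $a$ such that, for some choice of orbit representatives, the edges not incident with $a$ have gain zero, and the edges at $a$, directed away from $a$, have at most three different gains.

\begin{thm}\label{thm:main}
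For a finite graph $G=(V,E)$ embedded in the torus the following are equivalent:
\begin{enumerate}[(1)]
\item $G$ has a periodic pointed straight-line drawing,
\item $G$ is the contact graph of a periodic system of segments,
\item $G$ contains no tripod, and every connected subgraph $(V',E')$ with an edge satisfies
\begin{equation}\label{eq:counts}
|E'|\le\begin{cases}2|V'|-3&\text{if it has rank }0,\\ 2|V'|-2&\text{if it has rank }1,\\ 2|V'|&\text{if it has rank }2.\end{cases}
\end{equation}
\end{enumerate}
Moreover, $G$ is the graph of a periodic pointed pseudo-triangulation if and only if (3) holds and $|E|=2|V|$.
\end{thm}

The embedding of $G$ is preserved in (1) and (2). Both properties are affinely invariant, so it does not matter whether the lattice is prescribed or is allowed to vary. The tripod condition cannot be dropped: Example \ref{ex:tripod} is a tripod on four vertices which satisfies all of the counts.

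The cause of this extra condition is easiest to see for segments. If both ends of every segment rest on other segments, then we can travel arbitrarily far in any direction by sliding repeatedly to an end of the current segment. So the gain graph needs an orientation whose directed cycles have net gains pointing in all directions. Such orientations correspond to the interior lattice points of a certain polygon. The counts force this polygon to have lattice width at least two. Up to equivalence just one such polygon has no interior lattice point, and it gives rise to the tripods.

\subsection{Results in Context}

The closest earlier work is by Cruickshank and Schulze \cite{CS}. They used inductive constructions to extend Theorem \ref{thm:finite} to graphs that are symmetric under a group generated by one translation or one rotation of finite order. For those groups counts are enough. Cruickshank, Kitson, Power and Shakir \cite{CKPS} studied $(2,2)$-tight torus graphs and represented them by contacts of circular arcs.

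Gain graphs on the torus are used in the treatment of periodic rigidity by Nixon and Ross \cite{NR}; see also \cite{MT,Ross}. They locate a unique minimal subgraph that attains the count, impose a condition on the net gains of its cycles, and build graphs by Henneberg operations that preserve net gains. We use a similar condition on directed cycles. The Henneberg operations serve here to enlarge a graph until it attains the count.

Several other ideas are borrowed. Straightening by directed versions of Tutte's theorem \cite{Tutte} is the method of \cite{Haas,FOM} for finite graphs. Tutte embeddings of tori are treated in \cite{GGT}, and the difficulty caused there by asymmetric weights is studied in \cite{LWZ}. Height functions and the polygon of Section \ref{sec:orient} are standard for orientations and dimers \cite{Propp,KOS}, and Kenyon and Sheffield \cite{KS} related systems of segments to dimers and random walks.

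\subsection{Outline of Paper}

Section \ref{sec:background} contains the definitions and the basic properties of the counts. Necessity is proved in Section \ref{sec:necessary}. In Section \ref{sec:orient} we find the required orientation when $|E|=2|V|$, and in Section \ref{sec:henneberg} we reduce the general case to this one by Henneberg operations. Section \ref{sec:stretch} turns the orientation into a system of segments and into a pointed drawing, which finishes the proof of Theorem \ref{thm:main}. The last two sections give extensions and open questions.

\section{Background}\label{sec:background}

\subsection{Torus Graphs and Gains}

A \emph{torus graph} is a non-empty finite multigraph $G$ embedded in $\R^2/\Z^2$. Its \emph{lift} $\wt G$ is its preimage in $\R^2$. Choose one lift of each vertex. If a directed edge $e=uv$ lifts to an edge from the chosen copy of $u$ to the chosen copy of $v$ translated by $m(e)$, then $m(e)\in\Z^2$ is its \emph{gain}. Reversing $e$ negates its gain. A different choice of lifts replaces $m(uv)$ by $m(uv)+\rho(v)-\rho(u)$ for some $\rho:V\to\Z^2$. This is called \emph{switching}, and it does not change the \emph{net gain} $m(C)$ of a closed walk $C$.

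We call $G$ \emph{cellular} if all of its faces are open discs. The following facts about a connected subgraph $H$ are standard.
\begin{itemize}
\item If $H$ has rank $0$, then it lifts to a finite plane graph.
\item If $H$ has rank $1$, then its net gains are the multiples of a primitive vector $t$, and $H$ lifts to a finite graph in the cylinder $\R^2/\Z t$ which separates the two ends.
\item $H$ has rank $2$ if and only if it is cellular. In that case its net gains generate $\Z^2$, its lift is connected, and it meets every cycle with non-zero net gain.
\end{itemize}

\subsection{Pointed Drawings and Contact Systems}

Two torus graphs are identified if a homeomorphism of $\R^2$ that commutes with $\Z^2$ takes one lift to the other. A \emph{periodic pointed drawing} of $G$ is a copy of $\wt G$ with straight edges in which every vertex has a \emph{reflex} angle, meaning one larger than $\pi$. It is a \emph{periodic pointed pseudo-triangulation} if every face is a simple polygon with exactly three non-reflex angles.

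A \emph{periodic system of segments} is a $\Z^2$-invariant set of closed segments, with finitely many orbits, such that no point lies on three segments, and any two segments are disjoint or meet in a single point which is an end of one and is interior to the other. Its \emph{contact graph} is obtained by shortening the segments slightly, joining them by a short edge at each former contact, contracting each segment to a vertex, and passing to the torus.

\subsection{Sparse Graphs, Cores and Tripods}

For a finite graph $H$ put $f(H)=2|V(H)|-|E(H)|$. For a vertex set $S$, let $f(S)$ be the value on the induced subgraph. For subgraphs we have
\[f(H\cup H')+f(H\cap H')=f(H)+f(H'),\]
and for vertex sets the left side is at most the right side. We call $H$ \emph{tight} if it is non-empty and $f(H)=0$. A torus graph is \emph{sparse} if it satisfies the counts (\ref{eq:counts}).

A sparse graph has no loops. Each of its tight subgraphs is connected and has rank $2$, so any two of them meet, and then their intersection is tight. Hence a sparse graph with a tight subgraph has a unique minimal one, which we call its \emph{core}.

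A \emph{$2$-orientation} is an orientation in which every vertex has out-degree $2$. In such an orientation, or in its lift, exactly $f(S)$ edges leave a finite vertex set $S$. By Hakimi's theorem \cite{Hakimi}, a graph has an orientation with out-degrees at most $d(v)$ if and only if each vertex set $S$ spans at most $\sum_{v\in S}d(v)$ edges. So a sparse graph has an orientation with out-degrees at most $2$, and a sparse tight graph has a $2$-orientation.

\begin{lem}\label{lem:lift}
If $G$ is sparse, then $f(S)\ge3$ for every finite set $S$ of at least two vertices of $\wt G$. In particular $\wt G$ is simple.
\end{lem}

\begin{proof}
Lifting an orientation with out-degrees at most $2$ shows that $f\ge0$ in $\wt G$. Among the sets with at least two vertices choose $S$ with $f(S)$ smallest, and then with $|S|$ smallest. Suppose that $f(S)\le2$. Then $S$ induces a connected graph, since otherwise some component would have $f\le1$ and would be a better choice. If $S$ shared two vertices with a translate $S'\ne S$, then $f(S\cap S')>f(S)$ and $f(S\cup S')\ge f(S')$, which is impossible.

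So the projection to $G$ is injective on the edges spanned by $S$. If the image has $|S|-j$ vertices, then it has rank at most $j$ and $f\le 2-2j$. This contradicts (\ref{eq:counts}) for every $j\ge 0$.
\end{proof}

\begin{ex}\label{ex:tripod}
Put the copies of a vertex $a$ at the lattice points. Inside the triangle with corners $(0,0)$, $(1,0)$, $(0,1)$ put vertices $b_1,b_2,b_3$, one near the midpoint of each side, and join each of them to the two ends of its side. Add the edges $b_1b_2$ and $b_2b_3$. The resulting torus graph has four vertices and eight edges, and is a tripod.

It is also sparse. Each $b_i$ forms a $2$-cycle with $a$, and the net gains of these three cycles are pairwise independent. So a connected subgraph on $a$ and $j\ge1$ of the $b_i$ has at most $2j-1$, $2j$ or $3j-1$ edges when its rank is $0$, $1$ or $2$ respectively.
\end{ex}

\section{Necessary Conditions}\label{sec:necessary}

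We first record an observation. Let $X$ be a subgraph of $\wt G$ which is invariant under a translation $t\neq0$. Regard $t$ as horizontal, and suppose that $X$ is bounded above and contains a path from some vertex $v$ to $v+t$.
\begin{enumerate}[(A)]
\item In a straight-line drawing, the face above $X$ has a non-reflex angle. Indeed its closure has a lowest point, which may be taken at a vertex.
\item In a system of segments, $X$ has a \emph{free end}, meaning an end of a segment of $X$ that does not give an edge of $X$. Indeed, take a highest end. If it rests on a segment of $X$, then that segment is horizontal and its own ends are free.
\end{enumerate}

\begin{prop}\label{prop:counts}
If $G$ has a periodic pointed drawing or is a periodic contact graph, then $G$ is sparse. A periodic pointed drawing is a pseudo-triangulation if and only if $G$ is tight.
\end{prop}

\begin{proof}
Let $H$ be a connected subgraph with $n$ vertices and $e\ge1$ edges.

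In a pointed drawing $H$ has $2e-n$ non-reflex angles. Each bounded face has at least three of them, at the corners of its convex hull. If $H$ has rank $0$, then it has $e-n+1$ bounded faces in the plane. Hence
\begin{equation}\label{eq:outer}
\text{the outer face of $H$ has at most $f(H)-3$ non-reflex angles,}
\end{equation}
and $f(H)\ge3$. If $H$ has rank $1$, then it has $e-n$ bounded faces in its cylinder, and (A) applies to both unbounded faces. So $2e-n\ge3(e-n)+2$, that is, $f(H)\ge2$. If $H$ has rank $2$, then it has $e-n$ faces. So $f(H)\ge0$, with equality exactly when every face has three non-reflex angles. Such a face is a simple polygon, because a repeated vertex would supply a fourth non-reflex angle. This also proves the last assertion.

In a system of segments, $f(H)$ is the number of free ends of $H$, so $f(H)\ge0$. In rank $0$ the corners of the convex hull of a lift give three free ends. In rank $1$, (B) gives one at the top and another at the bottom.
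\end{proof}

\begin{prop}\label{prop:notripod}
If $G$ has a periodic pointed drawing or is a periodic contact graph, then $G$ contains no tripod.
\end{prop}

\begin{proof}
Let $H$ be a tripod with special vertex $a$. Since $G$ is sparse, $H$ is connected and has rank $2$. So there are exactly three gains at $a$, and their differences generate $\Z^2$. In a suitable basis, $\wt H$ is therefore the edge-disjoint union of the translates of a finite graph $P$ which contains one copy of each vertex other than $a$, and the three copies of $a$ indexed by $(0,0)$, $(1,0)$ and $(0,1)$.

Let $P_k$ be the union of the graphs $P+(i,j)$ with
\[i\ge0,\qquad j\ge0,\qquad i+j\le k-1.\]
It contains $k(k+1)/2$ copies of each edge and of each vertex other than $a$, and $k+1$ more than this number of copies of $a$. As $H$ is tight, $f(P_k)=2k+2$. Thus $P_k$ has $2k+2$ free ends in the case of segments. In the pointed case, (\ref{eq:outer}) applied to its components shows that its outer face has at most $2k+2$ non-reflex angles.

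Now impose just one of the three inequalities. The resulting union $X$ of translates contains $P_k$, and is invariant under the primitive vector $t$ along the corresponding side of the triangle. It contains all of $\wt H$ in some half-plane, and $\wt H$ is connected, so (A) or (B) applies. We obtain a $t$-orbit of free ends, or of non-reflex angles in an unbounded face, of $X$. Near this side, and away from the corners of the triangle, $X$ agrees with $P_k$. Hence $k-O(1)$ members of the orbit are free ends or outer angles of $P_k$. The three sides together give $3k-O(1)\le 2k+2$, which is false for large $k$.
\end{proof}

\section{Constructive Orientations}\label{sec:orient}

Adapting a term from \cite{NR,Ross}, we call a directed gain graph \emph{constructive} if, for every vertex $v$ and every non-zero linear functional $\lambda$ on $\R^2$, some directed cycle $C$ with $\lambda(m(C))>0$ can be reached from $v$.

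\begin{lem}\label{lem:rank1}
If a torus graph has a constructive $2$-orientation, then every connected subgraph $H$ of rank $1$ has $f(H)\ge2$.
\end{lem}

\begin{proof}
Lift $H$ to its cylinder. There are directed paths from $H$ to both ends. On each path take the edge that follows the last visit to $H$. These two edges lie in different faces of $H$, and their tails are in $H$.
\end{proof}

For a $2$-orientation $o$ of $G$ put $h(o)=\frac12\sum_e m(e)$, where the edges are directed as in $o$. Any two $2$-orientations differ by the reversal of edge-disjoint directed cycles, and reversing $C$ changes $h$ by $-m(C)$. So the values of $h$ lie in one coset of $\Z^2$, whose points we call \emph{lattice points}. Let $N(G)$ be the convex hull of the values of $h$.

\begin{lem}\label{lem:interior}
Let $G$ be a cellular torus graph which has a $2$-orientation, and whose connected tight subgraphs all have rank $2$. If $N(G)$ has an interior lattice point $q$, then $G$ has a constructive $2$-orientation.
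\end{lem}

\begin{proof}
We first show that $q$ is a value of $h$. Direct the edges by some $2$-orientation $o_0$. By convexity there is a circulation $\xi:E\to[0,1]$ with $\sum\xi(e)m(e)=h(o_0)-q\in\Z^2$. Since $\xi$ is a circulation, there is a function $\eta$ on the faces of $\wt G$ with $\xi(e)=\eta(F)-\eta(F')$, where $F$ and $F'$ are the faces to the left and right of $e$. Translation by $z\in\Z^2$ changes $\eta$ by the intersection number of $z$ with $h(o_0)-q$, which is an integer. So the differences of $\lfloor\eta\rfloor$ define a circulation $E\to\{0,1\}$ with the same total gain. Reversing its support gives a $2$-orientation $o$ with $h(o)=q$.

Let $\lambda\ne0$. As $o$ does not minimise $\lambda\circ h$, it has a directed cycle $C$ with $\lambda(m(C))>0$. The vertices that can be reached from any given vertex induce a connected tight subgraph. This has rank $2$, and so it meets $C$.
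\end{proof}

We need the classification of lattice polygons without interior lattice points.

\begin{thm}[Arkinstall \cite{Arkinstall}, Rabinowitz \cite{Rabinowitz}]\label{thm:hollow}
A convex lattice polygon with no interior lattice point either lies between two consecutive parallel lattice lines, or is equivalent to $\conv\{(0,0),(2,0),(0,2)\}$ under an affine automorphism of the lattice.
\end{thm}

\begin{prop}\label{prop:orient}
A sparse tight graph whose core is not a tripod has a constructive $2$-orientation.
\end{prop}

\begin{proof}
In any $2$-orientation no edge leaves the core, and the core can be reached from every vertex. So it is enough to reorient the core, and we may assume that $G$ is its own core. Then $f(S)\ge1$ whenever $\emptyset\ne S\subsetneq V$.

Suppose that $G$ has no constructive $2$-orientation. By Lemma \ref{lem:interior} and Theorem \ref{thm:hollow} there are non-zero integer functionals $\lambda_1,\dots,\lambda_k$ with sum zero for which the constant
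\[s=\sum_{i=1}^k\Big(\lambda_i(h(o))-\min_{N(G)}\lambda_i\Big)\]
behaves in one of two ways. Either $k=2$ and $s\le1$ (this includes the case that $N(G)$ is a point or a segment), or $k=3$, $s=2$ and $\lambda_1,\lambda_2$ form a basis of the dual lattice.

An orientation that minimises $\lambda_i\circ h$ has no directed cycle on which $\lambda_i\circ m$ is positive. Hence $\lambda_i\circ m$ can be switched to an integer gain assignment $a_i$ which is non-positive on every edge of that orientation. Writing $x^+=\max(x,0)$, it follows that every $2$-orientation $o$ satisfies
\[\lambda_i(h(o))-\min_{N(G)}\lambda_i=\sum_{e\in o}a_i(e)^+ .\]
Since $\sum\lambda_i=0$, there is a function $\varphi:V\to\Z$ with $\sum_i a_i(uv)=\varphi(u)-\varphi(v)$. Put
\[c(e)=\sum_i a_i(e)^+-\Big(\sum_i a_i(e)\Big)^+ .\]
This is a non-negative integer, and it is zero only if the numbers $a_i(e)$ are all non-negative or all non-positive. The number of edges leaving $S_j=\{v:\varphi(v)\ge j\}$ is $f(S_j)$, so
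\begin{equation}\label{eq:s}
s=\sum_{j\in\Z}f(S_j)+\sum_{e\in E}c(e).
\end{equation}

\noindent{\bf Case (1)} $\varphi$ is constant. Deleting the edges with $a_i\ne0$ leaves only components of rank at most $1$, so there are at least two such edges for each $i$. Then $2s=2\sum_e c(e)=\sum_{i,e}|a_i(e)|\ge2k$, a contradiction.

\medskip
\noindent{\bf Case (2)} $\varphi$ is not constant. Let $S$ be the set on which $\varphi$ is largest. Form $H$ from $G[S]$ by deleting the edges on which some $a_i$ is non-zero. Each deleted edge has $c(e)\ge1$, so $f(H)\le s$ by (\ref{eq:s}).

If $k=2$, then the components of $H$ have rank at most $1$, and $f(H)\ge2>s$. So $k=3$. Now the components of $H$ have rank $0$ and $f(H)\le2$, which forces $S$ to be a single vertex $a$. The term $f(S)=2$ accounts for all of (\ref{eq:s}). Therefore $c=0$, and $\varphi$ is the indicator function of $a$ up to a constant. So $(a_1,a_2,a_3)$ is zero on the edges not incident with $a$, and is one of the three standard basis vectors on each edge directed away from $a$. Since $(a_1,a_2)$ is a switching of $m$ in the coordinates $\lambda_1,\lambda_2$, the graph $G$ is a tripod, contrary to assumption.
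\end{proof}

\section{H1, H2 and Tight Supergraphs}\label{sec:henneberg}

We use the gain-preserving Henneberg operations of \cite{NR}, carried out without crossings on the torus:
\begin{enumerate}
\item[(H1)] add a vertex of degree at most $2$, without creating a loop or a $2$-cycle with net gain zero;
\item[(H2)] subdivide an edge by a new vertex, so that the resulting path has the gain of the old edge, and add a third edge at the new vertex.
\end{enumerate}

\begin{lem}\label{lem:h1}
An H1 move preserves sparsity, and every tight subgraph of the new graph contains a tight subgraph of the old one.
\end{lem}

\begin{proof}
Let $H$ be a connected subgraph with an edge which contains the new vertex $w$. Then $f(H)\ge f(H-w)$, and no component of $H-w$ has larger rank than $H$. This gives both claims, unless $H$ has rank $0$ and $H-w$ is a single vertex. In that case $H$ is a single edge.
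\end{proof}

\subsection{Bracing a Face}

To make a graph tight we must lower $f$. A single new edge can be obstructed by any subgraph that contains its two ends, so we use H2 moves to spread it over a whole face.

Let $G$ be sparse and cellular, and let $\Omega$ be a face with boundary walk $u_1,\dots,u_k$. Here $k\ge3$ by Lemma \ref{lem:lift}. Draw a second copy of the edge $u_1u_k$ inside $\Omega$, and apply $k-2$ H2 moves along it, joining the new vertices to $u_2,\dots,u_{k-1}$ in turn. We call the new vertices and edges the \emph{brace}, and write $G^\Omega$ for the resulting graph. It is cellular and $f(G^\Omega)=f(G)-1$.

A \emph{block} is a connected subgraph of rank $0$ with $f=3$, and a \emph{band} is a connected subgraph of rank $1$ with $f=2$. We write $\partial\Omega$ for the subgraph that bounds $\Omega$.

\begin{lem}\label{lem:brace}
\begin{enumerate}[(1)]
\item If $G^\Omega$ violates the count for rank $0$, $1$ or $2$, then $\partial\Omega$ lies in a block, a band or a tight subgraph of $G$ respectively.
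\item If $G$ has no tight subgraph, then each tight subgraph of $G^\Omega$ consists of the brace and a subgraph of $G$ which has $f=1$ and contains $\partial\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
For each edge $e$ of the brace, $G^\Omega-e$ arises from $G$ by H1 moves. By Lemma \ref{lem:h1}, a violating subgraph in (1), or a tight subgraph in (2), contains the whole brace. Removing the brace raises $f$ by one.

In (1) we may first add any missing edges of $\partial\Omega$. Each of them bounds a face together with part of the brace, so the rank does not change. What remains after removing the brace is then a block, a band or a tight subgraph. In (2) no edge of $\partial\Omega$ is missing, since otherwise $G$ would have a tight subgraph.
\end{proof}

\begin{lem}\label{lem:union}
Let $G$ be sparse, and let $H$ and $H'$ be subgraphs with a common edge.
\begin{enumerate}[(1)]
\item If $H'$ is a block or a band, then $f(H\cup H')\le f(H)$.
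\item If $H$ and $H'$ are blocks, then so is $H\cup H'$.
\item Suppose that all non-empty subgraphs of $G$ have $f\ge2$. If $H$ is a band and $H'$ is a block or a band, then $H\cup H'$ is a band.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $f(H\cap H')\ge f(H')$.

For (2), let $H\cap H'$ have $j$ components. Then $f(H\cap H')\ge2j+1$. So $H\cup H'$ has $f\le5-2j$ and rank at most $j-1$, and sparsity forces $j=1$.

In (3) we must have $f(H\cup H')=2$ and $f(H\cap H')=f(H')$. So $H\cap H'$ is connected, and it has rank $1$ if $H'$ is a band. In either case the union has rank $1$.
\end{proof}

\subsection{The Last Brace}

The brace that first creates a tight subgraph must be placed so that no tripod appears.

\begin{lem}\label{lem:last}
Let $G$ be sparse and cellular, with $f(G)=1$ and no tight subgraph. Then there is a face $\Omega$ such that $G^\Omega$ is sparse and has a constructive $2$-orientation.
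\end{lem}

\begin{proof}
Regard the vertices of $\wt G$ as points of $\R^2$. For a directed edge $e$ let $d(e)$ be the vector from the tail to the head of a lift of $e$. Using $d$ in place of $m$ in the definition of $h$ only translates the polygon $N$.

Let $u$ be a vertex of $\wt G$. An orientation $o$ of $G$ is \emph{rooted at $u$} if the image of $u$ has out-degree $1$ and all other vertices have out-degree $2$. Such orientations exist by Hakimi's theorem. Put
\[h(o,u)=\tfrac12\sum_{e\in o}d(e)-u,\]
and let $N_u$ be the convex hull of these points for fixed $u$. Reversing a directed cycle $C$ changes $h(o,u)$ by $-m(C)$. Reversing a directed path of $G$ that lifts to a path from $u'$ to $u$ moves the root to $u'$ and leaves the value unchanged. So all the values lie in one coset of $\Z^2$. A sink strong component of a rooted orientation has $f\le1$ and hence rank $2$. Its directed cycles therefore have gains that span $\R^2$, and so $N_u$ is two-dimensional. Also $N_{u+z}=N_u-z$ for $z\in\Z^2$.

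Choose interior points $g(u)\in N_u$ with $g(u+z)=g(u)-z$. Extend $g$ linearly over the edges of $\wt G$, and then over each face by coning to the average of the values at its vertices. The resulting continuous map of the plane differs from $x\mapsto-x$ by a bounded amount, so it is onto. Fix a point $q$ of the coset. Then there is a face $\Omega$ of $\wt G$ with
\begin{equation}\label{eq:q}
q\in\operatorname{int}\conv\bigcup_{u\in\partial\Omega}N_u .
\end{equation}
We use the same letter for its image in $G$.

We claim that $\Omega$ can be chosen so that $\partial\Omega$ lies in no block. Suppose that it lies in a maximal block $B$, and lift $B$ along with $\Omega$. Let $uv$ be any edge of $B$, let $x$ be any vertex of $B$, and let $o$ be rooted at $x$. Let $R$ be the set of vertices that can be reached from $u$ or $v$ within $B$. The non-negative numbers $2-\operatorname{outdeg}_B(w)$ have sum $3$ over $B$ and sum $f(B[R])\ge3$ over $R$, and the number for $w=x$ is positive. So $x\in R$, and reversing a path in $B$ moves the root to $u$ or $v$. This shows that $N_x\subseteq\conv(N_u\cup N_v)$. Hence (\ref{eq:q}) holds for every face that has an edge in the lifted block. Some such face also has an edge outside $B$, and by Lemma \ref{lem:union}(2) its boundary lies in no block. This proves the claim.

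An orientation rooted at a vertex $u$ of $\partial\Omega$ extends to a $2$-orientation of $G^\Omega$: regard the brace as a tree with $k$ leaves, and direct it away from a leaf at $u$. The value of $h$ on the extension is $h(o,u)$ plus a vector that depends only on $\Omega$. So $N(G^\Omega)$ has an interior lattice point, by (\ref{eq:q}). The tight subgraphs of $G^\Omega$ have rank $2$ by Lemma \ref{lem:brace}(2), and Lemma \ref{lem:interior} now gives a constructive $2$-orientation. The counts for ranks $0$, $1$ and $2$ follow from Lemma \ref{lem:brace}(1), Lemma \ref{lem:rank1} and the existence of a $2$-orientation respectively.
\end{proof}

\begin{thm}\label{thm:complete}
Every sparse torus graph with no tripod is a subgraph of a sparse tight torus graph that has a constructive $2$-orientation.
\end{thm}

\begin{proof}
We assume only that $G$ is sparse and that its core, if it has one, is not a tripod. Add edges to make $G$ cellular, and subdivide each new edge twice. This amounts to a sequence of H1 moves, so by Lemma \ref{lem:h1} we may assume that $G$ is cellular.

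We use induction on $f(G)$. Let $\phi\in\{0,1,2\}$ be the least value of $f$ on a non-empty subgraph. If $f(G)=0$ we apply Proposition \ref{prop:orient}, and if $f(G)=\phi=1$ we apply Lemma \ref{lem:last}. Otherwise we choose a subgraph $M$ as follows.
\begin{itemize}
\item If $\phi\le1$, let $M$ be the union of all non-empty subgraphs with $f=\phi$. These have rank $2$ and so meet one another, which gives $f(M)=\phi$.
\item If $\phi=2$, let $M$ be a maximal band, or a maximal block if there are no bands.
\end{itemize}
In each case $M$ has an edge and $M\ne G$. So some face $\Omega$ has one edge in $M$ and one edge outside $M$. By Lemma \ref{lem:union}, every block or band that shares an edge with $M$ lies in $M$. Therefore $\partial\Omega$ lies in no block or band, and if $\phi\le1$ it lies in no subgraph with $f=\phi$.

By Lemma \ref{lem:brace}, $G^\Omega$ is sparse, and it has no tight subgraph if $\phi\ge1$. If $\phi=0$ it has the same core as $G$. So the induction hypothesis applies to $G^\Omega$.
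\end{proof}

\section{From Orientations to Drawings}\label{sec:stretch}

\begin{thm}\label{thm:realise}
A sparse tight torus graph with a constructive $2$-orientation is a periodic contact graph and has a periodic pointed drawing.
\end{thm}

Before proving this we deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each of (1) and (2) implies (3), by Propositions \ref{prop:counts} and \ref{prop:notripod}. If (3) holds, then Theorems \ref{thm:complete} and \ref{thm:realise} give (1) and (2) for a supergraph of $G$. Both properties pass to subgraphs: in a system of segments, we delete an edge by shortening a segment slightly. The final statement follows from Proposition \ref{prop:counts}.
\end{proof}

\subsection{A Directed Tutte Theorem on the Torus}

A \emph{triangulation} is a cellular torus graph whose faces all have length three.

\begin{lem}\label{lem:tutte}
Let $T$ be a triangulation, and let $D$ be a directed graph on $V(T)$ whose arcs are edges of $T$, possibly used in both directions. Suppose that
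\begin{enumerate}[(a)]
\item $D$ is constructive, and
\item for every face $\Delta$ of $\wt T$ and every set $U$ of at most two vertices, infinitely many vertices can be reached from $V(\Delta)\setminus U$ in $\wt D-U$.
\end{enumerate}
Then $T$ has a periodic straight-line drawing in which every vertex is a convex combination, with positive coefficients, of its out-neighbours in $\wt D$.
\end{lem}

\begin{proof}
Let $K$ be a sink strong component of $D$. By (a), every vector is a non-negative combination of the net gains of directed cycles in $K$. Starting from any positive circulation on $K$ and adding such cycles, we obtain a positive circulation $\omega$ with $\sum\omega_e m(e)=0$. Do this for every $K$, and put $\omega_e=1$ on the other arcs. Consider the equations
\begin{equation}\label{eq:balance}
\sum_{e=vu\in D}\omega_e\,\big(p(u)+m(e)-p(v)\big)=0\qquad(v\in V(T)).
\end{equation}
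On $K$ the coefficient matrix has corank one and its rows sum to zero. The constant terms also sum to zero, so there is a solution on $K$. The remaining equations then have a unique solution, because every vertex can reach a sink component. We show that any solution, extended by $p(v+z)=p(v)+z$, is a drawing of $T$.

Let $\theta$ be the composite of $p$ with a non-constant affine function on $\R^2$. Call a vertex \emph{active} if $\theta$ takes a different value at one of its out-neighbours. By (\ref{eq:balance}), an active vertex has both a higher and a lower out-neighbour. By (a) and periodicity, every vertex can reach an active vertex by a path of bounded length. We stop such paths at their first active vertex, so that $\theta$ is constant on them. There are two consequences.

First, the sets $\{\theta>0\}$ and $\{\theta<0\}$ induce connected subgraphs of $\wt T$. Indeed, from each vertex there is a path on which $\theta$ never decreases and tends to infinity, since the increments take only finitely many values. Two vertices with large $\theta$ can be joined within $\{\theta>0\}$, since $p$ moves vertices by a bounded distance. The argument for $\{\theta<0\}$ is the same.

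Second, there are disjoint directed paths from the three vertices of any face $\Delta$ to active vertices. If not, then by Menger's theorem some set $U$ of at most two vertices meets every directed path from $\Delta$ to an active vertex. But by (b) we can travel arbitrarily far from $U$ while avoiding it, and then take a path of bounded length to an active vertex.

Suppose that the vertices of a face $\Delta$ are collinear under $p$, and choose $\theta$ to vanish on them. Each of the three paths is adjacent to $\{\theta>0\}$, to $\{\theta<0\}$, and to a new vertex placed in $\Delta$. This is a $K_{3,3}$ minor in a plane graph. So no face is degenerate.

Suppose that two faces $uvw$ and $uvw'$ on the same edge are mapped to the same side of it. Choose $\theta$ to vanish at $u,v$ and to be positive at $w,w'$. The paths from $u$ and $v$ can be joined through $\{\theta<0\}$, which gives a cycle through the edge $uv$ on which $\theta\le0$. This cycle separates $w$ from $w'$, although $\{\theta>0\}$ is connected.

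Thus the map of the torus that is linear on each face orients all the faces in the same way, and so it is a branched covering. It is homotopic to the identity, so it has degree one and is a homeomorphism.
\end{proof}

From now on $G$ is sparse and tight, with a fixed constructive $2$-orientation. To \emph{stellate} a cellular graph is to put a new vertex, called a \emph{centre}, in each face and to join it to every corner of that face.

\subsection{Systems of Segments}

\begin{prop}\label{prop:segments}
$G$ is a periodic contact graph.
\end{prop}

\begin{proof}
For each vertex $v$ let $\sigma_v$ be the curve formed by its two outgoing edges. Slide the ends of the incoming edges apart along $\sigma_v$, keeping their order on each side. The curves now form a cubic cellular graph $\Gamma$ whose vertices are the edges of $G$. The vertex $uv$ is an end of $\sigma_u$ and is interior to $\sigma_v$. The faces of $\Gamma$ correspond to those of $G$.

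Let $T$ be the stellation of $\Gamma$. In $D$, direct each centre to all of its neighbours, and direct each vertex of $\Gamma$ to its two neighbours on the curve that has it as an interior point. The drawing given by Lemma \ref{lem:tutte} makes every $\sigma_v$ straight, so we only need to check the hypotheses. From any interior vertex of a curve we can reach both of its ends. So directed walks in $G$ give directed walks in $D$ with the same gains, and (a) holds.

For (b) we work in the lift. Let $\Delta$ have centre $c$, and let $U'$ be the set of vertices of $U$ that are not centres. If $c\in U$, let $W$ consist of the other two vertices of $\Delta$; then $|U'|\le1$. If $c\notin U$, let $W$ consist of all neighbours of $c$. In the second case $W$ includes the edges of a cycle of the simple graph $\wt G$, so $|W|\ge3$ and $W$ does not lie on a single curve. Let $R$ be the set of vertices that can be reached from $W\setminus U'$ while avoiding $U'$. It is non-empty; suppose that it is finite. Let $S$ be the set of vertices $v$ of $\wt G$ for which $\sigma_v$ has an interior point in $R$.

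Let $e$ be an edge directed from $v\in S$ to a vertex outside $S$. Then $e$ is an end of $\sigma_v$ and $e\notin R$. Take the point of $R$ on $\sigma_v$ that is nearest to $e$. The next vertex towards $e$ must belong to $U'$, and we charge $e$ to it. The two ends of one curve are charged to different vertices. A vertex charged from two different curves would be an end of one and interior to the other. It would then be an edge within $S$ that is charged to itself, which is impossible. Hence $f(S)\le|U'|$.

By Lemma \ref{lem:lift}, $S$ is a single vertex $v$, $|U'|=2$, and $U'$ lies on $\sigma_v$. So $c\notin U$ and $W\subseteq R\cup U'\subseteq\sigma_v$, a contradiction.
\end{proof}

\subsection{Choosing the Angles}

For a pointed drawing we first find angles that satisfy the linear conditions which a drawing imposes.

\begin{lem}\label{lem:angles}
There are numbers $\alpha\in(0,\pi)\cup(\pi,2\pi)$, one for each angle of $G$, such that
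\begin{enumerate}[(1)]
\item at each vertex they sum to $2\pi$, and exactly one exceeds $\pi$;
\item in each face of length $k$ they sum to $(k-2)\pi$, and exactly three are less than $\pi$;
\item on either side of a non-contractible cycle of length $k$ in a cylinder cover of $G$, they sum to $k\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
A cellular torus graph with a simple lift has a straight-line drawing on the flat torus \cite{Mohar}. Let $y$ denote the angles of such a drawing of $G$, divided by $\pi$. For each angle let $A\in\{0,1,2\}$ be the number of its two edges that are directed away from its vertex. Put
\[x_0=(A-y)/2,\qquad z_0=y-x_0 .\]

Let $L$ be the medial graph of $G$. It has a node on each edge of $G$ and an arc across each angle, which we direct anticlockwise about the vertex of the angle. It is connected and Eulerian, hence strongly connected. We regard $y,A,x_0,z_0$ as weights on its arcs.

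Let $c$ be a directed cycle of $L$ with no repeated node. It is a simple closed curve. At each node it either \emph{crosses} an edge of $G$ and continues about the same vertex, or \emph{follows} the edge to its other end. The followed edges form a closed trail $W$ on the left of $c$, of length $\ell$ say; if $\ell=0$ then $W$ is a single vertex. Let $r$ be the number of crossed edges that are directed from the left of $c$ to the right. Put $\chi=1$ if $c$ bounds a disc on its right, $\chi=-1$ if it bounds a disc on its left, and $\chi=0$ otherwise.

Each followed edge contributes $1$ to $A(c)$, and each crossed edge contributes $2$ or $0$, so $A(c)=\ell+2r$. The total turning of $c$ is $\pi(y(c)-\ell)$, and for a simple closed curve on a flat torus this equals $-2\pi\chi$. Hence
\[x_0(c)=r+\chi,\qquad z_0(c)=\ell-r-3\chi .\]
We claim that $x_0(c)\ge1$ and $z_0(c)\ge0$. Lift $c$ and $W$ to the plane, or to a cylinder if $\chi=0$.

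If $\chi=-1$, then $r=f(S)\ge2$, where $S$ is the set of vertices inside $c$. If $\chi=0$, then $r\ge1$, because there is a directed path from $W$ to the end of the cylinder on the right of $c$. So $x_0(c)\ge1$ in all cases.

If $\ell=0$, then $\chi=-1$, $r=2$ and $z_0(c)=1$. Otherwise $W$ has at most $\ell$ vertices, so at most $2\ell$ edges have their tails on $W$. These include the $\ell$ edges of $W$ and the $r$ edges counted above. So $r\le\ell$, which settles the case $\chi\le0$. If $\chi=1$, then by Lemma \ref{lem:lift} at least three edges leave the set formed by $W$ and the vertices inside $c$. They have their tails on $W$ and have not yet been counted, so $r\le\ell-3$. This proves the claim.

Let $\delta(e)$ be the least $z_0$-weight of a directed walk from a fixed node of $L$ to the node $e$. On the arc from $e$ to $e'$ put $z=z_0+\delta(e)-\delta(e')\ge0$. This is the difference of the weights of two directed walks with the same ends. It is an integer, since $L$ is strongly connected and closed directed walks have integer weights. The same construction, applied to $x_0-\varepsilon$ for a small $\varepsilon>0$, gives weights $x>0$ that agree with $x_0$ on all closed walks.

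Put $\alpha=\pi(z+x)$. It agrees with $\pi y$ on all closed walks of $L$, which gives the sums in (1), (2) and (3). Around a vertex, $y$ sums to $2$ and $A$ sums to $4$, so $x$ and $z$ both sum to $1$. Around a face of length $k$, $y$ sums to $k-2$ and $A$ sums to $k$, so $x$ sums to $1$ and $z$ sums to $k-3$. Therefore $0<x<1$ and $z\in\{0,1\}$, and the remaining assertions follow.
\end{proof}

\subsection{Pointed Drawings}

\begin{prop}\label{prop:pointed}
$G$ has a periodic pointed drawing.
\end{prop}

\begin{proof}
Take $\alpha$ from Lemma \ref{lem:angles}. Call an angle \emph{big} if $\alpha>\pi$, and \emph{small} otherwise. Let $T$ be the stellation of $G$. We first refine $\alpha$ to positive angles on $T$ that sum to $\pi$ in each triangle.

Bisect every small angle. Suppose that $\beta$ and $\beta'$ are consecutive small angles of a face, with big angles $\alpha_1,\dots,\alpha_s$ between them. By Lemma \ref{lem:angles}(2),
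\[\gamma=\frac1{s+1}\Big(\pi-\frac{\beta+\beta'}2-\sum_{j=1}^s(\alpha_j-\pi)\Big)>0 .\]
Give each of the $s+1$ triangles between $\beta$ and $\beta'$ the angle $\gamma$ at the centre. Give the $i$th of them, for $0\le i\le s$, the base angles
\[\frac\beta2+i\gamma+\sum_{j\le i}(\alpha_j-\pi)\qquad\text{and}\qquad\frac{\beta'}2+(s-i)\gamma+\sum_{j>i}(\alpha_j-\pi).\]
These have the required sums, and the angles at each centre then add up to $2\pi$.

Each subgraph of a cover of $T$ inherits angles $\vartheta$. The Gauss--Bonnet formula gives two identities.
\begin{enumerate}[(i)]
\item For a finite connected subgraph of $\wt T$ with an edge, $\sum(\vartheta-\pi)=2\pi$ over the outer face.
\item For a connected subgraph of a cylinder cover which contains a non-contractible cycle and stays away from one end, $\sum(\vartheta-\pi)=0$ over the face containing that end.
\end{enumerate}
For (ii), apply the formula to the annulus between the subgraph and a distant non-contractible cycle in the cover of $G$, and use Lemma \ref{lem:angles}(3).

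In $D$, direct each centre to all of its neighbours. Give each vertex of $G$ three outgoing arcs: the two edges that bound its big angle, and the edge of $T$ that divides this angle. Consecutive outgoing arcs at any vertex then make an angle less than $\pi$. We check the hypotheses of Lemma \ref{lem:tutte}.

For (a), let $K$ be a sink strong component of $D$. All of its angles are less than $\pi$, so it has rank $2$ by (i) and (ii). Suppose that some $\lambda\ne0$ is non-positive on the net gains of all its directed cycles. These are finitely many integer vectors, so we may take $\lambda$ to be integral. After switching $\lambda\circ m$ to be non-positive on the arcs of $K$, we obtain a function $\theta$ on the vertices of $\wt K$ which does not increase along arcs and satisfies $\theta(v+z)=\theta(v)+\lambda(z)$. In the cylinder $\R^2/(\Z^2\cap\ker\lambda)$, consider the subgraph formed by the vertices with $\theta\le0$ and their outgoing arcs. Its angles are all less than $\pi$, and it stays away from one end. It contains a non-contractible cycle because $K$ has rank $2$. The component containing this cycle contradicts (ii).

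For (b), suppose that the set $R$ of reachable vertices is finite. Let $X$ consist of the edges of $\Delta$ and all arcs with tails in $R$. This is a finite connected graph with vertices in $R\cup U$. In the sum (i) for $X$, every angle at a vertex of $R$ contributes a negative amount. Each vertex of $U$ contributes at most $\pi$ in total, with equality only if it has degree one. So the outer face of $X$ meets only two vertices, both of degree one. This is impossible, as $X$ contains a triangle.

In the drawing given by Lemma \ref{lem:tutte}, the three outgoing arcs at a vertex of $G$ have distinct directions and are positively dependent. So they divide the plane into three angles less than $\pi$. One of these is the complement of the big angle, which is therefore reflex.
\end{proof}

Propositions \ref{prop:segments} and \ref{prop:pointed} together prove Theorem \ref{thm:realise}.

\section{Extensions}

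\subsection{Expansive Mechanisms}

Borcea and Streinu \cite{BS} showed that a periodic pointed pseudo-triangulation, regarded as a framework with a fully variable lattice, has one degree of freedom and an expansive motion. Such a motion is auxetic \cite{BSaux}. By Theorem \ref{thm:main}, every sparse tight torus graph with no tripod can be built, without crossings, as a mechanism of this kind. Proposition \ref{prop:orient} shows that only the core has to be tested for being a tripod.

\subsection{Rotational Symmetry}

A rotational symmetry removes the need for the tripod condition.

\begin{prop}
Let $\Phi$ be a wallpaper group containing a non-trivial rotation, and let $\Phi$ act freely on the vertices and edges of a plane graph $\wt G$. Suppose that the quotient $G$ by the translations of $\Phi$ is sparse and tight. Then $\wt G$ is the contact graph of a $\Phi$-symmetric system of segments.
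\end{prop}

\begin{proof}
Every subgraph of $\wt G/\Phi$ has $f\ge0$, because its preimage in $G$ does. So Hakimi's theorem gives a $\Phi$-invariant $2$-orientation. The core of $G$ is invariant, is strongly connected, has rank $2$, and can be reached from every vertex. The net gains of its directed cycles therefore span $\R^2$ and are permuted by a non-trivial rotation. Each orbit of the rotation has sum zero, so the orientation is constructive.

The graphs $T$ and $D$ in Proposition \ref{prop:segments} can be chosen to be invariant. In the proof of Lemma \ref{lem:tutte}, average first the weights and then the solution of (\ref{eq:balance}) over the finite point group of $\Phi$. This gives a symmetric solution, and every solution is a drawing.
\end{proof}

\section{Further Work}

\subsection{Other Wallpaper Groups}

A pseudo-triangle cannot be symmetric under a rotation of order $2$, $4$ or $6$. For groups that contain such rotations, pointed drawings therefore call for counts that record which faces contain the centres of rotation. We do not know whether such counts are sufficient.

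\subsection{Hyperbolic Surfaces}

By Euler's formula, a pointed pseudo-triangulation of a closed surface of genus $g\ge2$ has $2|V|+6g-6$ edges. This is the number of parameters when both the vertices and the hyperbolic metric may vary. Rigidity for a fixed metric has recently been characterised in \cite{Hyp}. An analogue of Theorem \ref{thm:main} could be a route to the case of a variable metric, at least for embedded graphs.

\end{document}
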